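\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\title{Deterministic Algorithms for the \\ Kneser and Schrijver Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that a monochromatic edge in an $(n-2k+1)$-coloring of the
Kneser graph, or of its Schrijver subgraph, can be found
deterministically in time $k^{O(k)}n^{O(1)}$. The previous
fixed-parameter algorithms were randomized. Our algorithm examines
$2n+O(k^{5/2}\sqrt n+k^34^k)$ vertices, and we show that $2n-4k+2$ are
necessary when $n>2k\ge4$. Hence the deterministic query complexity of
both problems is $(2+o(1))n$ for each fixed $k\ge2$. We also give a
deterministic fixed-parameter algorithm for Kneser hypergraphs. We leave
open whether the factor $k^{O(k)}$ can be replaced by $2^{O(k)}$.
\end{abstract}

\section{Introduction}

This paper studies the search problems that arise from the theorems of
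Lov\'asz and Schrijver on colorings of Kneser graphs. The input is a
coloring with too few colors, and the task is to find a monochromatic
edge. We show that these problems have deterministic fixed-parameter
algorithms. For fixed~$k$, we also determine asymptotically how many
vertices a deterministic algorithm has to examine.

The coloring is given by an oracle or a circuit, and a {\em query} asks
for the color of one vertex. The {\em deterministic query complexity} is
the least number of queries with which a deterministic algorithm can
solve every instance. The graphs have up to $\binom nk$ vertices, so
exhaustive search takes time $n^{O(k)}$. A {\em fixed-parameter}
algorithm must run in time $f(k)\,n^{O(1)}$, with an exponent that does
not depend on~$k$.

The Kneser problem was proposed by Deng, Feng and Kulkarni~\cite{DFK}.
Haviv~\cite{Haviv:PPA} proved that the Schrijver problem is
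PPA-complete, so it is not expected to be solvable in polynomial time
when $k$ varies. The closest work to ours is also due to
Haviv~\cite{Haviv:FPT}, who gave {\em randomized} algorithms for both
problems with running time $k^{O(k)}n^{O(1)}$. His algorithms sample
random vertices in order to recognize a color class most of whose
members share an element. To our knowledge, it has remained open whether
either problem has a deterministic fixed-parameter algorithm. We show
that both do. Moreover, the number of queries we need is only
single-exponential in~$k$.

Our starting point, like Haviv's, is the counting argument that
Aisenberg, Bonet, Buss, Cr\~aciun and Istrate~\cite{ABBCI} used to give
short propositional proofs of Lov\'asz's theorem. They observe that a
color class with no common element is small, because each of its members
contains one of $k^2$ fixed pairs. For large~$n$ some class therefore has
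a common element, and this element can be discarded together with the
class. A related reduction for multicolorings is due to Chv\'atal, Garey
and Johnson~\cite{CGJ}.

An algorithm cannot afford to look at a whole color class. We therefore
apply the argument of~\cite{ABBCI} to the vertices queried so far, and we
let every discard be provisional. A mistaken discard shrinks the
intersection of the known members of a class. Once that intersection is
empty, the $k^2$ pairs are known explicitly, and later queries can be
chosen to avoid them. When too few elements remain for this, we measure
progress with the skew form of Bollob\'as's set-pair
inequality~\cite{Frankl}. This last device comes from the method of
representative families; see Monien~\cite{Monien}.

Let $[n]=\{1,\dots,n\}$; its members are called {\em nodes}. The
{\em vertices} of the $(n,k)$-Kneser graph are the $k$-subsets of~$[n]$,
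and disjoint vertices are adjacent. We arrange the nodes on a cycle, and
call a set {\em stable} if it contains no two cyclically consecutive
nodes. The stable vertices induce the $(n,k)$-Schrijver graph. An
{\em $m$-coloring} is an arbitrary map from the vertices to~$[m]$.

\begin{theorem}[Lov\'asz \cite{Lovasz}, Schrijver \cite{Schrijver}]
\label{thm:LS}
Let $n\ge2k\ge2$. Every $(n-2k+1)$-coloring of the $(n,k)$-Schrijver
graph, and hence of the $(n,k)$-Kneser graph, has a monochromatic edge.
\end{theorem}

\begin{definition}
The {\em Kneser problem} is to find a monochromatic edge, given $n$, $k$
and oracle access to an $(n-2k+1)$-coloring of the $(n,k)$-Kneser graph.
The {\em Schrijver problem} is the same for the $(n,k)$-Schrijver graph.
\end{definition}

An algorithm for the Schrijver problem also solves the Kneser problem.
For $k=1$, both are solved by querying all $n$ vertices.

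\begin{theorem}\label{thm:main}
For $n\ge2k\ge4$, the Kneser and Schrijver problems have a deterministic
algorithm that runs in time $k^{O(k)}n^{O(1)}$ and makes at most
\[
2n+2k^{5/2}\sqrt n+3k^34^k
\]
queries. If the coloring has at most $n-3k^3$ available colors, a
monochromatic edge can be found in time $n^{O(1)}$, uniformly in~$k$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For $n>2k\ge4$, every deterministic algorithm for either problem makes at
least $2n-4k+2$ queries on some input.
\end{theorem}

Thus the deterministic query complexity is $(2+o(1))n$ whenever
$2\le k\le(\frac12-\varepsilon)\log_2n$, for any fixed $\varepsilon>0$.
We do not determine the query complexity for larger~$k$; in particular,
we do not know whether the term $4^k$ is necessary.
Section~\ref{sec:hyper} extends the algorithm to Kneser hypergraphs, and
the appendix gives an application to fair division.

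\section{Combinatorial Arguments}\label{sec:comb}

Section~\ref{sec:star} gives the tools for choosing a query when many
nodes are available. Section~\ref{sec:implied} gives the tools for the
case where few nodes remain. Throughout, $F$ is a family of $k$-subsets
of~$[n]$. In the applications, $F$ is the set of queried vertices that
received one particular color.

\subsection{Star-Shaped Families}\label{sec:star}

\begin{definition}
The {\em core} of a non-empty family $F$ is $\bigcap F$. The family is
{\em star-shaped} if its core is non-empty.
\end{definition}

The next lemma is the counting argument of~\cite{ABBCI}, stated in terms
of the pairs that it produces.

\begin{lemma}\label{lem:pairs}
Given a non-empty family~$F$, one can compute in polynomial time a set
$E(F)$ of at most $k^2$ pairs of nodes with the following property. If a
set~$A$ meets every member of~$F$ and is disjoint from the core of~$F$,
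then $A$ contains a pair from $E(F)$.
\end{lemma}

\begin{proof}
Fix $S\in F$. For each $a\in S$ outside the core, choose $S_a\in F$ with
$a\notin S_a$. Let $E(F)$ consist of the pairs $\{a,a'\}$ with $a$ as
above and $a'\in S_a$. A set $A$ as in the statement meets $S$ in some
node $a$ outside the core, and it meets $S_a$ in some node~$a'$. So it
contains $\{a,a'\}$.
\qed
\end{proof}

To avoid such pairs, we use the standard greedy form of Tur\'an's
theorem.

\begin{lemma}\label{lem:turan}
In a graph with $m\ge1$ nodes and at most $q$ edges, an independent set
of size at least $m^2/(m+2q)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Repeatedly select a node of minimum degree, and delete it along with its
neighbors. Each step lowers $\sum_v1/(\deg(v)+1)$ by at most~$1$. By
convexity, this sum is initially at least $m^2/(m+2q)$.
\qed
\end{proof}

\subsection{Implied Sets}\label{sec:implied}

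The next definition depends on a parameter $r\ge2$. We take $r=2$ in
Sect.~\ref{sec:alg}, and allow general~$r$ in Sect.~\ref{sec:hyper}.

\begin{definition}
Let $b=(r-1)k$. A {\em blocker} of $F$ is a set of at most $b$ nodes that
meets every member of~$F$. A set of at most $k$ nodes is {\em implied}
by~$F$ if it meets every blocker of~$F$.
\end{definition}

Every member of $F$ is implied by~$F$. If $F$ is empty, then $\emptyset$
is a blocker and no set is implied.

\begin{lemma}\label{lem:disjoint}
If $r$ pairwise disjoint sets are implied by~$F$, then $F$ has $r$
pairwise disjoint members.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_r$ be such sets. The set $D=A_2\cup\dots\cup A_r$ has at
most $b$ nodes and is disjoint from~$A_1$, so it is not a blocker. Hence
some member of $F$ is disjoint from~$D$. Replace $A_1$ by this member.
The $r$ sets are still implied and pairwise disjoint, so we can replace
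$A_2,\dots,A_r$ in turn in the same way.
\qed
\end{proof}

The skew set-pair inequality of Frankl~\cite{Frankl} states the
following. Suppose $A_1,\dots,A_m$ have size~$k$ and $D_1,\dots,D_m$ have
size~$b$. If $A_i\cap D_i=\emptyset$ for all~$i$, and
$A_i\cap D_j\ne\emptyset$ for all $i<j$, then $m\le\binom{k+b}k$. It is
enough that $|D_i|\le b$, since the sets $D_i$ can be padded with new
elements.

\begin{lemma}\label{lem:count}
In any sequence of $k$-sets, at most $\binom{rk}k$ terms are not implied
by the family of their predecessors.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m$ be these terms, in order. For each~$j$, the family of
predecessors of $A_j$ has a blocker $D_j$ disjoint from~$A_j$. This
blocker meets $A_i$ for all $i<j$, so the set-pair inequality applies.
\qed
\end{proof}

\begin{lemma}\label{lem:test}
Given $F$ and a set $A$ of at most $k$ nodes, one can find a blocker
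of~$F$ disjoint from~$A$, or conclude that $A$ is implied, in time
$k^b(|F|+n)^{O(1)}$.
\end{lemma}

\begin{proof}
Start with $D=\emptyset$. While $|D|<b$ and some $S\in F$ is disjoint
from~$D$, fix one such $S$ and branch on which node of $S\setminus A$ to
add to~$D$. If there is a blocker disjoint from~$A$, then some branch
stays inside it and ends with a blocker. The search tree has depth at
most~$b$, and at most $k$ branches at each step.
\qed
\end{proof}

\section{Query Bounds for the Kneser and Schrijver Problems}
\label{sec:alg}

\subsection{The Deterministic Algorithm}

We now prove Theorem~\ref{thm:main}. The algorithm queries only stable
sets, so it solves both problems. Let $r=2$, and put
\[
N=n-2k+1,\qquad M=\bigl\lceil\sqrt{3k^3n}\,\bigr\rceil .
\]
For each color $\ell\in[N]$, let $F_\ell$ be the family of vertices
queried so far that have color~$\ell$. The algorithm halts as soon as
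some $F_\ell$ has two disjoint members, and outputs them. So we may
assume that no $F_\ell$ has two disjoint members when a query is chosen.

A color $\ell$ is {\em used} if $F_\ell\ne\emptyset$, and its core is
then the core of~$F_\ell$. A color is
\begin{itemize}
\item {\em loose} if it is unused, or its core has at least two nodes;
\item {\em pinned} if its core has exactly one node;
\item {\em broken} if its core is empty.
\end{itemize}
Since cores only shrink, a color can only move down this list. Let $e$ be
the current number of broken colors. Let $Y$ be the set of nodes that lie
in the core of no pinned color. Let $W$ be obtained from $[n]$ by
discarding the least node of every non-empty core. Both sets are
recomputed before each query. Only colors that are not broken discard a
node from~$W$, so
\begin{equation}\label{eq:W}
|W|~\ge~n-(N-e)~=~e+2k-1.
\end{equation}
The next query $A$ is chosen by the first of the following rules that
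applies.

\paragraph{Rule 1: $|Y|\ge M$.}
Form a graph on $Y$ from three kinds of pairs: the cyclically consecutive
pairs of~$[n]$, the pairs in $E(F_\ell)$ for each pinned or broken
color~$\ell$, and the pairs inside the core of each used loose color.
Here and below, we keep only the pairs that lie in the node set of the
graph. Let $A$ be an independent $k$-set. There are at most $|Y|+k^2n$
edges, so Lemma~\ref{lem:turan} provides~$A$, because
\[
\frac{|Y|^2}{3|Y|+2k^2n}~\ge~\frac{M^2}{3k^2n}~\ge~k .
\]

\paragraph{Rule 2: $e\ge3k^3$.}
Form a graph on $W$ from the cyclically consecutive pairs of $[n]$ and
the pairs in $E(F_\ell)$ for each broken color~$\ell$. Let $A$ be an
independent $k$-set. By~(\ref{eq:W}), $|W|\ge e$, so there are at most
$(k^2+1)|W|$ edges. Lemma~\ref{lem:turan} provides~$A$, because
\[
\frac{|W|}{2k^2+3}~\ge~\frac{3k^3}{3k^2}~=~k .
\]

\paragraph{Rule 3: otherwise.}
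Using (\ref{eq:W}), choose $W'\subseteq W$ with $|W'|=e+2k-1$. By
exhaustive search, find a stable $k$-set $A\subseteq W'$ that is not
implied by $F_\ell$ for any broken color~$\ell$.

\medskip
We must show that the search in Rule~3 succeeds. If $e=0$, then $W'$ has
$2k-1<n$ nodes. It induces a union of paths in the cycle, and therefore
contains a stable $k$-set. Now let $e\ge1$, and give $W'$ the cyclic
order inherited from~$[n]$. A set that is stable in this order is also
stable in~$[n]$. If the search fails, we can color each such $k$-set with
a broken color $\ell$ for which $F_\ell$ implies it. This is a coloring
of the $(|W'|,k)$-Schrijver graph with $e=|W'|-2k+1$ colors. By
Theorem~\ref{thm:LS}, some $F_\ell$ implies two disjoint sets. By
Lemma~\ref{lem:disjoint}, $F_\ell$ has two disjoint members, contrary to
our assumption.

The next lemma records the progress made by a query.

\begin{lemma}\label{lem:progress}
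Suppose the query $A$ receives color~$\ell$ and the algorithm does not
halt. The following hold, with colors classified as they were just before
the query.
\begin{enumerate}
\item[\rm(a)] If $\ell$ is used and loose, then its core shrinks
strictly. Under Rule~1, it shrinks to at most one node.
\item[\rm(b)] If $\ell$ is pinned, then Rule~2 or~3 was applied, and
$\ell$ becomes broken.
\item[\rm(c)] If $\ell$ is broken, then Rule~3 was applied.
\item[\rm(d)] If Rule~2 or~3 was applied, then fewer than $M$ colors are
loose or broken.
\end{enumerate}
\end{lemma}

\begin{proof}
Under Rules 2 and~3, the set $A$ omits a node of every non-empty core.
Under Rule~1, it contains at most one node of the core of a used loose
color. This proves~(a).

Suppose that Rule~1 was applied and $\ell$ is pinned or broken, or that
Rule~2 was applied and $\ell$ is broken. Then $A$ is disjoint from the
core of $\ell$ and contains no pair from $E(F_\ell)$. By
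Lemma~\ref{lem:pairs}, $A$ is disjoint from a member of~$F_\ell$, so the
algorithm halts. This proves (c) and the first part of~(b). The second
part of~(b) holds because $A$ omits the only node of the core.

For (d), there are at least $n-|Y|$ pinned colors. So at most
$N-n+|Y|<M$ colors are not pinned.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We count the queries after which the algorithm does not halt, according
to the type of the color returned.

First consider loose colors. The first query of a color creates a core of
size~$k$. So, by Lemma~\ref{lem:progress}(a), a color is returned at most
$k$ times while it is loose. As long as only Rule~1 has been applied, a
color stops being loose after it has been returned twice. When another
rule is first applied, fewer than $M$ colors are still loose, by~(d).
Hence at most $2N+(k-2)M$ queries return a loose color.

By (b) and~(d), a query that returns a pinned color is made when $e<M$,
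and it increases~$e$. So there are at most $M$ such queries.

By (c), a query that returns a broken color is made under Rule~3, when
$e<3k^3$. A broken color stays broken, so fewer than $3k^3$ colors are
ever returned in this way. The query is not implied by the earlier
queries of its color. By Lemma~\ref{lem:count}, this happens at most
$\binom{2k}k\le4^k$ times for each color.

Therefore the algorithm halts. Including the last query, it makes at most
\[
2N+(k-1)M+3k^34^k+1~\le~2n+2k^{5/2}\sqrt n+3k^34^k
\]
queries. Rules 1 and~2 take time polynomial in $n$ and in the number of
earlier queries. Rule~3 examines at most $(3k^3+2k)^k$ sets, and tests
each of them by Lemma~\ref{lem:test}. The total time is
$k^{O(k)}n^{O(1)}$.

Finally, suppose there are at most $n-3k^3$ colors. Then (\ref{eq:W})
improves to $|W|\ge e+3k^3$. The construction in Rule~2 needs only
$|W|\ge e$ and $|W|\ge3k^3$, so we can use it for every query. As above,
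a query that returns a broken color makes the algorithm halt. Every other
query creates a core of size~$k$ or strictly shrinks a core. So there are
at most $(k+1)n+1$ queries, and each is chosen in time $n^{O(1)}$.
\qed
\end{proof}

\subsection{The Lower Bound}

The idea is that an adversary can make the algorithm spend two queries on
almost every color: one to introduce the color, and one to fix a common
node of its class.

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $N=n-2k+1\ge2$. The adversary keeps two kinds of used colors. An
{\em open} color has been given to exactly one set. A {\em closed} color
has a designated node, which lies in every set of that color. We may
assume that no query is repeated. A query~$A$ is answered by the first
case that applies.
\begin{enumerate}
\item If $A$ contains the designated node of a closed color, it receives
such a color.
\item If $A$ meets the set $S$ of an open color, it receives such a
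color. That color becomes closed, and a node of $A\cap S$ is designated.
\item Otherwise $A$ receives an unused color, which becomes open.
\end{enumerate}
These answers create no monochromatic edge. By induction, the designated
nodes are distinct, and the sets of the open colors are pairwise disjoint
and contain no designated node.

The adversary is unable to answer only if the third case applies when all
$N$ colors are used. Suppose that $p$ colors are open at that moment. The
query, the $p$ sets of the open colors, and the $N-p$ designated nodes
are pairwise disjoint. Hence
\[
k(p+1)+(N-p)~\le~n .
\]
This says that $(k-1)p\le k-1$, so $p\le1$. Each closed color has been
returned at least twice, so at least $2N-1$ queries have already been
answered.

Thus the first $2N-1$ answers reveal no monochromatic edge. An algorithm
that stops by then must output an edge that is known to be properly
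colored or has an unqueried endpoint. Since $N\ge2$, the answers extend
to a coloring for which this output is wrong. So $2N=2n-4k+2$ queries are
needed.
\qed
\end{proof}

\section{Kneser Hypergraphs}\label{sec:hyper}

This section treats the search problem for the following generalization
of Lov\'asz's theorem. See Haviv~\cite{Haviv:hyper} for the relation of
this problem to consensus division.

\begin{theorem}[Alon, Frankl and Lov\'asz \cite{AFL}]\label{thm:AFL}
Let $r\ge2$, $k,t\ge1$ and $n\ge(r-1)t+r(k-1)+1$. In every $t$-coloring
of the $k$-subsets of~$[n]$, some $r$ pairwise disjoint sets have the
same color.
\end{theorem}

\begin{theorem}\label{thm:hyper}
Given oracle access to a coloring as in Theorem~\ref{thm:AFL}, one can
find $r$ pairwise disjoint sets of the same color deterministically, with
at most $t\binom{rk}k$ queries and in time $(rk)^{O(rk)}n^{O(1)}$.
\end{theorem}

\begin{proof}
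Define $F_\ell$ as before, and let $b=(r-1)k$. The algorithm halts when
some $F_\ell$ has $r$ pairwise disjoint members. Until then, it queries a
$k$-set that is implied by none of the families~$F_\ell$. By
Lemma~\ref{lem:count}, it makes at most $t\binom{rk}k$ queries. It
remains to find each query.

Call a node $x$ a {\em center} of color~$\ell$ if $\{x\}$ is implied
by~$F_\ell$. By Lemma~\ref{lem:disjoint}, a color has at most $r-1$
centers. Call the color {\em full} if it has exactly $r-1$ centers. By
the same lemma, every set implied by the family of a full color contains
one of its centers. Let $e$ be the number of colors that are not full.
Let $Y$ be obtained from $[n]$ by discarding the centers of the full
colors, and let $Z$ be obtained by discarding the centers of all colors.
Then
\[
|Y|~\ge~(r-1)e+r(k-1)+1
\qquad\text{and}\qquad
|Z|~\ge~|Y|-(r-2)e~>~e .
\]
It suffices to find a $k$-subset of $Y$ that is implied by none of the
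families of the $e$ colors that are not full.

First suppose $e\ge3kb^2$. Let $\ell$ be a color that is not full. The
union $D$ of a maximal collection of pairwise disjoint members of
$F_\ell$ is a blocker of~$F_\ell$. For each $a\in D$ that is not a center
of~$\ell$, there is a blocker $D_a$ with $a\notin D_a$. A subset of $Z$
that is implied by $F_\ell$ meets $D$ in such a node~$a$, and it also
meets~$D_a$. So it contains one of the at most $b^2$ pairs $\{a,a'\}$
with $a'\in D_a$. Over all $e$ colors, these pairs give a graph on $Z$
with at most $b^2|Z|$ edges. Since $|Z|/(2b^2+1)\ge k$,
Lemma~\ref{lem:turan} gives an independent $k$-set, which we query.

Now suppose $e<3kb^2$. Choose $Y'\subseteq Y$ of size
$(r-1)e+r(k-1)+1$, and search through its $k$-subsets. If $e=0$, any of
them will do. If $e\ge1$ and the search fails, color each $k$-subset of
$Y'$ with one of the $e$ colors whose family implies it. By
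Theorem~\ref{thm:AFL} and Lemma~\ref{lem:disjoint}, some $F_\ell$ then
has $r$ pairwise disjoint members, and the algorithm would already have
halted.

The centers and blockers are found by Lemma~\ref{lem:test}. The search in
the second case examines $(rk)^{O(k)}$ sets, and the halting test
examines at most $\binom{rk}k^r$ tuples for each color. This gives the
stated running time.
\qed
\end{proof}

The number of queries in Theorem~\ref{thm:main} is single-exponential
in~$k$, but the running time is not, because Rule~3 searches among
$O(k^3)$ nodes. It seems unlikely that discarding star-shaped classes
alone can bring this down to $O(k)$ nodes. Indeed, Kiselev and
Kupavskii~\cite{KK} construct optimal proper colorings with no
star-shaped class for $n$ as large as $2(k-1)^2$.

\begin{question}
Can the Kneser and Schrijver problems be solved in time
$2^{O(k)}n^{O(1)}$?
\end{question}

\section{Appendix: Agreeable Sets}

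Suppose $t$ agents have monotone utility functions $u_1,\dots,u_t$ on the
subsets of~$[n]$, where $1\le t<n$. A set $S$ is {\em agreeable} if
$u_i(S)\ge u_i([n]\setminus S)$ for every~$i$. Manurangsi and
Suksompong~\cite{MS} deduced from Lov\'asz's theorem that there is an
agreeable set of size $\lfloor(n+t)/2\rfloor$. Haviv~\cite{Haviv:FPT}
used this connection to find one by a randomized algorithm when $n-t$ is
small. The same reduction now gives a deterministic algorithm.

\begin{corollary}
Let $k=\lceil(n-t)/2\rceil$. Given oracle access to the utility
functions, an agreeable set of size $\lfloor(n+t)/2\rfloor$ can be found
deterministically in time $k^{O(k)}n^{O(1)}$.
\end{corollary}

\begin{proof}
We have $1\le t\le n-2k+1$. Run the algorithm for the Kneser problem; if
$k=1$, simply query every vertex. When a set $A$ is queried, answer with
an agent $i$ for which $u_i(A)>u_i([n]\setminus A)$. If there is no such
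agent, stop and output $[n]\setminus A$. This set is agreeable and has
size $n-k=\lfloor(n+t)/2\rfloor$.

Two disjoint sets $A$ and $B$ never receive the same answer~$i$, since
monotonicity would then give
\[
u_i(A)~>~u_i([n]\setminus A)~\ge~u_i(B)~>~u_i([n]\setminus B)~\ge~u_i(A).
\]
So the algorithm never finds a monochromatic edge. Within its time bound,
it must therefore query a set whose complement is agreeable.
\qed
\end{proof}

\end{document}
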